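\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rf}{\vspace{3mm}\noindent}

\begin{document}

\centerline{REALITY IMPLIES CAUSALITY}
\centerline{FOR THE NEIGHBOURS OF EINSTEIN'S EQUATIONS}
\vskip 5mm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 15mm
\centerline{\bf Abstract}
\vskip 5mm

I prove Bengtsson's conjecture that the ``neighbours'' of Einstein's equations propagate causally whenever Urbantke's conformal structure is real and Lorentzian. The Clifford algebra of two-forms turns the field equations into wave equations. It follows that real solutions obey a domain of dependence theorem, and that the full complex linearized theory has retarded and advanced propagators on every real, globally hyperbolic background. This holds although the principal symbol in general lacks one of the two polarizations.

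\newpage

The action
\begin{equation}\label{cdj}
S=\int \mathcal{L}(\eta;\Tr\Omega,\Tr\Omega^2,\Tr\Omega^3),\qquad
\Omega_{ij}=\epsilon^{\alpha\beta\rho\sigma}F_{\alpha\beta i}F_{\rho\sigma j},
\end{equation}
is built from a complex SO(3) connection $A$ on a real four-manifold and a multiplier $\eta$ of density weight $-1$. It contains no metric. Nevertheless its solutions carry light cones, those of the conformal structure in which the $F_i$ are self-dual (Urbantke 1984). Do signals stay inside them?

One choice of $\mathcal L$ gives Einstein's equations (Capovilla, Dell and Jacobson 1989), and there the answer is yes. The other choices give the ``neighbours'' (Capovilla 1992, Bengtsson and Peld\'an 1992). They have two degrees of freedom, and their constraint algebra selects Urbantke's conformal structure (Bengtsson 1991). In his review, Bengtsson (1992) listed causality as an open problem, and conjectured that it follows once the metric is real. I will show that it does.

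The neighbours were later rediscovered by Krasnov (2007), and perturbations have been studied around special backgrounds (Freidel 2008, Krasnov and Shtanov 2010). Hyperbolic chiral formulations are known in the Einstein case (Iriondo, Leguizam\'on and Reula 1997, Shaw 2026), but I know of no causality result for a general neighbour on a general background. The closest work is that of Krasnov and Mitsou (2020), who examined the family with a polynomial Hamiltonian constraint. They found that, apart from Einstein's theory and self-dual gravity, the reality conditions are not preserved in time, and that insisting on them leaves no room for degrees of freedom. A theorem about real solutions alone would therefore be rather thin, and I will allow complex perturbations as well.

It is convenient to take the theory in the form
\begin{equation}\label{bf}
S=\int B_i\wedge F_i-\tfrac12\Phi_{ij}B_i\wedge B_j,\qquad \cH(\Phi)=0 .
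\end{equation}
The $B_i$ are two-forms, $\Phi$ is a symmetric matrix, and $\cH$ is any holomorphic SO(3) invariant function on an invariant open set of such matrices. With $h_{ij}=\partial\cH/\partial\Phi_{ij}$ the field equations are
\begin{equation}\label{fe}
DB_i=0,\qquad F_i=\Phi_{ij}B_j,
\end{equation}
\begin{equation}\label{alg}
B_i\wedge B_j=2h_{ij}\,\mu ,
\end{equation}
where $DB_i=dB_i+f_{ijk}A_j\wedge B_k$ and $\mu$ is some four-form. Einstein's theory has $\cH=\Tr\Phi+\mbox{constant}$. All fields are smooth, and non-degenerate in the sense that $\mu$ and $\det h$ vanish nowhere.

The passage from (\ref{cdj}) to (\ref{bf}) is a Legendre transformation, which I assume to be regular (see Bengtsson 2007). Write $\mathcal L=\eta^{-1}\ell(\eta\Omega)$ and $P=\partial\mathcal L/\partial\Omega$. The equation for $\eta$ says that the Legendre transform of $\ell$ vanishes at $P$, and $\Omega$ is proportional to its gradient. Setting $B_i=P_{ij}F_j$ and $\Phi=P^{-1}$ gives (\ref{fe}) and (\ref{alg}). On any compact set $P$ can be made invertible by adding a multiple of the total derivative $\Tr\Omega$ to $\mathcal L$.

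Urbantke's formula defines a complex metric $g$ through
\begin{equation}\label{urb}
g(v,v)\,\mu=\tfrac16 f_{ijk}\,\iota_vB_i\wedge\iota_vB_j\wedge B_k .
\end{equation}
I call a solution {\it real} if $g=e^{2i\theta}g_0$, with $\theta$ real and $g_0$ a real, time orientable metric of signature $(-+++)$. Both $g_0$ and $e^{2i\theta}$ are then unique, and the phase is left free. All causal notions refer to $g_0$.

To state the results I need two gauge conditions. Fix a torsion-free reference connection on the tangent bundle and a reference SO(3) connection $\bar A$, and let $\partial$ be their joint covariant derivative. Let $C^\rho_{\alpha\beta}$ be the Levi-Civita connection of $g$ minus the reference connection, and set
\begin{equation}\label{gauge}
a=A-\bar A,\qquad V^\rho=g^{\alpha\beta}C^\rho_{\alpha\beta},\qquad W=g^{\alpha\beta}\partial_\alpha a_\beta .
\end{equation}
Then $V=W=0$ is the harmonic and Lorenz gauge. The following statements hold for every $\cH$.

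\vspace{3mm}\noindent
{\bf Theorem A.} {\it Let two real solutions induce the same Ashtekar data, meaning the same pull-backs of $A$ and $B$, on a connected spacelike hypersurface $\cS$. Then near $\cS$ they are related by a real diffeomorphism and a gauge transformation. If $\cS$ is a Cauchy surface for each of them, both embed in a single real solution which has $\cS$ as a Cauchy surface.}

\vspace{3mm}\noindent
{\bf Theorem B.} {\it Take the reference connections from a real solution. Let a second solution, real or not, obey $V=W=0$ and agree with the first to first order along an acausal spacelike hypersurface. Then the two coincide in its domain of dependence.}

\vspace{3mm}\noindent
{\bf Theorem C.} {\it Let $L$ be the linearized field operator around a real, globally hyperbolic solution, acting on complex perturbations, and let $\cR$ generate the complex infinitesimal diffeomorphisms and gauge transformations. Let $j$ be a smooth source with past compact support which is conserved, $\cR^tj=0$. Then $LX=j$ has a smooth solution supported in the causal future of the support of $j$. Any two solutions with past compact support differ by an element of the image of $\cR$. The same holds with past and future exchanged.}

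\vspace{3mm}
Theorem A, applied to the domain of dependence of a piece of an initial surface, is the conjecture. In Theorem B the gauge is a hypothesis because a complex solution has a complex lapse and shift, which real diffeomorphisms cannot fix. Theorem C puts no reality condition on the perturbations, so it concerns both degrees of freedom. The plan is to derive one system of wave equations, read off the three theorems from it, and then explain why the principal symbol alone could not have given them.

I begin with the algebra. Write $h=ss^T$. By (\ref{alg}) the forms $s^{-1}B$ are orthonormal under the wedge product, so they are the standard self-dual forms of some complex coframe (Capovilla, Dell, Jacobson and Mason 1991). Eq.~(\ref{urb}) gives $\det s$ times the metric of that coframe. After rescaling the coframe we have, locally,
\begin{equation}\label{frame}
B_i=c_{ip}\Sigma_p,\qquad \Sigma_p=e^0\wedge e^p+\tfrac12f_{pqr}e^q\wedge e^r,\qquad g=e^0e^0+e^pe^p,
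\end{equation}
\begin{equation}
m\equiv cc^T=\frac{h}{\det h},\qquad \det c=\frac{1}{\det h},\qquad \nu\equiv e^0\wedge e^1\wedge e^2\wedge e^3=(\det h)\,\mu .
\end{equation}
The duality operator $*$ is that of $g$ and $\nu$. It obeys $*B_i=B_i$, and $**=-1$ on odd forms. On one-forms the operators $I_pu=*(\Sigma_p\wedge u)$ obey $I_pI_q=-\delta_{pq}+f_{pqr}I_r$. Hence $\gamma_i=c_{ip}I_p$ generate a Clifford algebra,
\begin{equation}\label{cliff}
\gamma_i\gamma_j=-m_{ij}+f_{ijk}h^{-1}_{kl}\gamma_l,\qquad B_i\wedge u=-*\gamma_iu .
\end{equation}
What matters is that the coefficients depend on $\Phi$ alone.

For Theorem C it will be necessary to know what happens off shell. So consider any fields that obey $\cH=0$ and (\ref{alg}), and let $\approx$ denote equality up to terms linear in $DB_i$, in $F_i-\Phi_{ij}B_j$, and in their derivatives. The coefficients may depend on the fields and their derivatives.

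Suppose that three one-forms obey $B_j\wedge u_j\approx0$, that is $\gamma_ju_j\approx0$. Acting with $\gamma_i$ gives $m_{ij}u_j\approx f_{ijk}h^{-1}_{kl}\gamma_lu_j$. Multiply by $m^{-1}$ and use $(\det h)\,h^{-1}_{ni}h^{-1}_{lk}f_{ijk}=f_{nkl}h_{kj}$, to get $u_n\approx f_{nkl}h_{kj}\gamma_lu_j$. Now the Bianchi identity $DF_i=0$ and eq.~(\ref{fe}) give $B_j\wedge D\Phi_{ij}\approx0$, so this applies to each row of $D\Phi$. Taking the dual we obtain
\begin{equation}\label{cr}
*D\Phi_{ij}\approx f_{jkl}\,h_{ln}\,B_k\wedge D\Phi_{in} .
\end{equation}
This is an equation of Cauchy-Riemann type, and like those it implies a second order equation. Let $\nabla$ combine $A$ with the Levi-Civita connection of $g$, let $\Box=\nabla^\alpha\nabla_\alpha$, and let brackets denote the action of the Lie algebra. Applying $D$ to (\ref{cr}) gives
\begin{equation}\label{wave}
\nu\,\Box\Phi_{ij}\approx f_{jkl}\,B_k\wedge\big(Dh_{ln}\wedge D\Phi_{in}+h_{ln}[F,\Phi]_{in}\big).
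\end{equation}
Since $F\approx\Phi B$ and $Dh=\cH''D\Phi$, the right hand side is a function of $B$, $\Phi$ and $D\Phi$. No derivative of $B$ appears in it. In the Einstein case (\ref{wave}) is the wave equation for the Weyl spinor (Penrose 1960). It also has an abelian, Euclidean relative in the harmonic map attached to a torsion-free hypersymplectic triple (Fine and Yao 2020).

Next I need the derivatives of $B$. This step is known in a different normalization (Freidel 2008). Since $\nabla$ preserves self-duality, $\nabla_\alpha B_i=K_{\alpha ij}B_j$ for some matrix of one-forms $K$. Differentiating $B_i\wedge B_j=2m_{ij}\nu$, and using $DB\approx0$, we find
\begin{equation}
Km+mK^T=Dm,\qquad \gamma_jK_{ij}\approx0 .
\end{equation}
Write $(c^{-1}Kc)_{pq}=\sigma_{pq}+f_{pqr}k_r$, where $\sigma=\frac12c^{-1}Dm\,(c^{-1})^T$. The second equation becomes $(\mathsf Ik)_p\equiv f_{pqr}I_qk_r\approx-I_q\sigma_{pq}$. The quaternion algebra gives $\mathsf I^2=\mathsf I+2$, so $\mathsf I$ is invertible, and the solution is $k_p\approx I_q\sigma_{pq}-\frac12I_p\Tr\sigma$. In the original basis this reads
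\begin{equation}\label{K}
(Km)_{ij}\approx\tfrac12Dm_{ij}-\tfrac12f_{ijk}\,\gamma_lD(h^{-1})_{kl} .
\end{equation}

The Ricci tensor follows. Commuting two derivatives on $B_i$ shows that the Riemann tensor acts on $B_i$ as $M_{ij}B_j$, where
\begin{equation}
M_{ij}=(DK-K\wedge K)_{ij}-f_{ikj}F_k .
\end{equation}
On the other hand it acts on $\Sigma_p$ as $f_{pqr}\chi_q\Sigma_r$, where $\chi_{q\,\alpha\beta}=\frac12R_{\alpha\beta\rho\sigma}\Sigma_q^{\rho\sigma}$. The cyclic identity gives $R_{\beta\sigma}=g^{\alpha\rho}\chi_{q\,\alpha\beta}\Sigma_{q\,\rho\sigma}$. Eliminating $\chi$,
\begin{equation}\label{ric}
R_{\beta\sigma}=\tfrac12f_{iln}h_{nj}\,g^{\alpha\rho}M_{ij\,\alpha\beta}B_{l\,\rho\sigma},\qquad
R\,\nu=f_{iln}h_{nj}\,M_{ij}\wedge B_l .
\end{equation}
By (\ref{K}), the only second derivatives left in the Ricci tensor are those of $\Phi$.

In the curvature scalar even these disappear. They can enter only through $B_l\wedge DK\approx D(B_l\wedge K)$. By (\ref{cliff}) and (\ref{K}), $\gamma_lK$ is a combination of $D\Phi$ and $\gamma_nD\Phi$, with coefficients that are covariant functions of $\Phi$. So $B_l\wedge K$ is such a combination of $*D\Phi$ and $B_n\wedge D\Phi$, and (\ref{cr}) eliminates the former. Applying $D$ produces only terms of the types $B\wedge D\Phi\wedge D\Phi$ and $B\wedge[F,\Phi]$. Thus
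\begin{equation}\label{scal}
R\approx\mbox{a function of }B,\ \Phi\mbox{ and }D\Phi .
\end{equation}

We can now assemble the wave equations. Treating the curvature as an unknown in this way follows Friedrich (1985). Regard $g$ as a function of $B$ and $\Phi$, by putting $\mu=\frac16h^{-1}_{ij}B_i\wedge B_j$ in (\ref{urb}). First,
\begin{equation}
\Box\Phi=g^{\alpha\beta}\big(\partial_\alpha\partial_\beta\Phi+2[a_\alpha,\partial_\beta\Phi]+[a_\alpha,[a_\beta,\Phi]]\big)-V^\rho D_\rho\Phi+[W,\Phi],
\end{equation}
so that (\ref{wave}) has the form
\begin{equation}\label{r1}
g^{\alpha\beta}\partial_\alpha\partial_\beta\Phi\approx\cN_1(\Phi,\partial\Phi,a,B,V,W).
\end{equation}
Second, $*F\approx F$, so the Yang-Mills equation $\nabla^\alpha F_{\alpha\sigma}\approx0$ holds. It says that
\begin{equation}\label{r2}
g^{\alpha\beta}\partial_\alpha\partial_\beta a_\sigma\approx\partial_\sigma W+\dots,
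\end{equation}
where the dots contain at most first derivatives of $a$, $B$ and $\Phi$. Third, write the definition of $K$ as
\begin{equation}\label{r3}
\partial_\beta B_{i\,\sigma\tau}=C^\rho_{\beta\sigma}B_{i\,\rho\tau}+C^\rho_{\beta\tau}B_{i\,\sigma\rho}-[a_\beta,B_{\sigma\tau}]_i+K_{\beta ij}B_{j\,\sigma\tau},
\end{equation}
and apply $g^{\alpha\beta}\partial_\alpha$. Second derivatives arise on the right from $\partial K$, where by (\ref{K}) they are derivatives of $\Phi$, and from $\partial C$. But the definition of the Riemann tensor gives
\begin{equation}
g^{\alpha\beta}\partial_\alpha C^\rho_{\beta\sigma}=\partial_\sigma V^\rho-R^\rho{}_\sigma+\dots,
\end{equation}
with dots as before, and $R^\rho{}_\sigma$ is given by (\ref{ric}).

The equation for $B$ thus contains $\partial\partial\Phi$. This does no harm, because (\ref{r1}) contains neither $\partial a$ nor $\partial B$ except through $V$ and $W$. We may therefore differentiate (\ref{r1}) once and take $\partial\Phi$ as a new unknown, a device that goes back to Leray (1953). The result is
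\begin{equation}\label{sys}
g^{\alpha\beta}\partial_\alpha\partial_\beta U\approx\cN(U,\partial U,V,W,\partial V,\partial W),\qquad U=(\Phi,\partial\Phi,a,B).
\end{equation}
The function $\cN$ is smooth in the point and holomorphic in the arguments shown. The formulas above define it in a neighbourhood of the fields that obey the algebraic equations.

To prove Theorem B, subtract eq.~(\ref{sys}) for the two solutions, keeping the metric of the real one on the left. Both have $V=W=0$, and smooth functions are Lipschitz on compact sets. So on every compact set the difference $\Delta$ of the two $U$'s obeys
\begin{equation}\label{ineq}
|g_0^{\alpha\beta}\partial_\alpha\partial_\beta\Delta|\le\mbox{constant}\times(|\Delta|+|\partial\Delta|).
\end{equation}
On the initial surface $\Delta$ and $\partial\Delta$ vanish; for the second normal derivative of $\Phi$ this follows from (\ref{r1}). By the energy estimate for the wave operator (Hawking and Ellis 1973, section 7.4), such a $\Delta$ vanishes in the domain of dependence. This proves Theorem B.

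In Theorem A only real coordinate changes are available, and they can make $g_0$ harmonic but not $g$. Let us first see that the data determine all derivatives on $\cS$. For each solution use Gaussian normal coordinates of $g_0$, with $\cS$ at $t=0$, and the gauge $A_t=0$. Underline pull-backs to the slices, and choose $e^0$ in (\ref{frame}) normal to them. The forms $\underline B_i=\frac12c_{ip}f_{pqr}e^q\wedge e^r$ are a basis on a slice, so $\underline F=\Phi\underline B$ determines $\Phi$. This fixes $c$ up to a rotation, and then the $e^p$ up to a common sign. The induced metric $e^pe^p$ is $e^{2i\theta}$ times a positive one, which fixes the phase, and $e^0=\pm ie^{i\theta}dt$. Hence
\begin{equation}
\iota_tB_i=\pm ie^{i\theta}c_{ip}e^p
\end{equation}
is locally a smooth function of $\underline B$ and $\underline F$, apart from a sign. The sign is reversed by $t\to-t$, and we make it the same for the two solutions. The evolution equations
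\begin{equation}
\partial_t\underline A=\Phi\,\iota_tB,\qquad \partial_t\underline B=\underline D(\iota_tB)
\end{equation}
then determine all time derivatives at $t=0$ recursively. So the solutions agree to infinite order on $\cS$.

Near a point of $\cS$, take each solution to harmonic coordinates for its own $g_0$, and then to the gauge $g_0^{\alpha\beta}\partial_\alpha A_\beta=0$. This requires local solutions of a linear and a semilinear wave equation, with the identity transformation as initial data. The equations for the two solutions agree to infinite order on $\cS$, and hence so do the transformed fields. With $\partial$ the coordinate derivative we now have
\begin{equation}\label{Vreal}
W=0,\qquad V^\rho=-2i\,g^{\rho\sigma}\partial_\sigma\theta .
\end{equation}
The system (\ref{sys}) therefore contains $\partial\partial\theta$, and we need an equation for $\theta$ that is as good as (\ref{r1}). The conformal transformation law of the curvature scalar is $e^{2i\theta}R=R_0-6i\,\Box_0\theta+6g_0^{\alpha\beta}\partial_\alpha\theta\,\partial_\beta\theta$. Its imaginary part reads
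\begin{equation}\label{phase}
g_0^{\alpha\beta}\partial_\alpha\partial_\beta\theta=-\tfrac16\,\mathrm{Im}\,(e^{2i\theta}R).
\end{equation}
By (\ref{scal}) the right hand side depends on $U$ and $\theta$, and not on their derivatives. So (\ref{phase}) can also be differentiated once, and $(U,\theta,\partial\theta)$ obeys a closed system of wave equations. The difference of the two solutions satisfies (\ref{ineq}) with zero data, and they agree near the point.

The equivalence so obtained is an isometry of the metrics $g_0$, equal to the identity to first order on $\cS$. It is therefore the identity in the Gaussian coordinates, and the gauge transformation is the identity in the gauge $A_t=0$. Hence the local equivalences fit together along $\cS$, which proves the first half of Theorem A.

The second half follows by the gluing argument of Choquet-Bruhat and Geroch (1969), written out in full by Sbierski (2016). There one shows that the largest common development of two solutions has no pair of corresponding boundary points, so that gluing along it gives a Hausdorff development containing both. The field equations enter only through local uniqueness near a spacelike hypersurface, which we have just proved. The rest is causal theory, applied here to $g_0$. The additional fields cause no difficulty, since $B$ identifies the SO(3) bundle with the self-dual two-forms. An equivalence is thus determined by its underlying isometry, and extends smoothly to a boundary point whenever the isometry does. This completes the proof of Theorem A.

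Theorem C asks for existence as well as uniqueness. The usual route, through a gauge fixed action (Hack and Schenkel 2013), does not apply directly, since (\ref{sys}) was obtained by differentiating the field equations. Instead I construct a left inverse of $L$ and transpose it, in the spirit of Wald (1978).

Take the reference connections from the background. A perturbation is $X=(a,b,\phi)$, the variation of $(A,B,\Phi)$, with $h_{ij}\phi_{ij}=0$. Sources are densities in the dual bundle, and $\langle j,X\rangle$ is the bilinear pairing. As the second variation of (\ref{bf}) at a solution, $L$ is its own transpose, and $L\cR=0$, where
\begin{equation}
\cR(v,\lambda)=\big(\iota_vF+D\lambda,\ D\iota_vB-[\lambda,B],\ \iota_vD\Phi-[\lambda,\Phi]\big).
\end{equation}
Let $\pi$ pick out the component of a source that is conjugate to $\phi$. Then $\pi LX=0$ is the linearization of the algebraic equation (\ref{alg}). The map $X\mapsto\pi LX$ is algebraic, and it is onto because $B_{(i}\wedge b_{j)}$ can be any symmetric matrix. Choose a bundle map $Y$ with $\pi LY=1$.

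A perturbation with $\pi LX=0$ is tangent to the set of fields for which (\ref{sys}) was derived. Linearizing, we obtain an identity
\begin{equation}\label{lin}
\cD\,TX=\cP LX+\cP'\cZ X\qquad\mbox{whenever }\pi LX=0 .
\end{equation}
Here $TX=(\phi,\partial\phi,a,b)$, and $\cZ X$ is the variation of $(V,W)$. The operators $\cD$, $\cP$ and $\cP'$ are linear differential operators, with $\cP$ coming from the terms hidden in $\approx$. The principal part of $\cD$ is $g^{\alpha\beta}\partial_\alpha\partial_\beta$. The same is true of
\begin{equation}
\cZ\cR(v,\lambda)=\big(\Box v^\rho+R^\rho{}_\sigma v^\sigma,\ \Box\lambda+\nabla^\alpha(v^\beta F_{\beta\alpha})\big).
\end{equation}
Up to the factor $e^{-2i\theta}$, both are therefore normally hyperbolic with respect to $g_0$. On a globally hyperbolic manifold such an operator is invertible on smooth sections with past compact support, and the inverse $G^+$ enlarges a support at most to its causal future. Likewise there is an inverse $G^-$ with past and future exchanged, and its transpose is $G^+$ for the transposed operator (B\"ar 2015).

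Let $X$ be any perturbation with past compact support, and set
\begin{equation}
X_0=X-Y\pi LX,\qquad \Lambda^+X=G^+_{\cZ\cR}\,\cZ X_0,\qquad X_1=X_0-\cR\Lambda^+X .
\end{equation}
Then $\pi LX_1=0$, $\cZ X_1=0$ and $LX_1=(1-LY\pi)LX$. So (\ref{lin}) can be solved for $TX_1$. If $T'$ is a bundle map with $T'T=1$, we get
\begin{equation}\label{left}
X=E^+LX+\cR\Lambda^+X,\qquad E^+=Y\pi+T'G^+_{\cD}\,\cP\,(1-LY\pi).
\end{equation}
In particular $LX=0$ implies $X=\cR\Lambda^+X$, which is the uniqueness statement.

There is a corresponding identity with $E^-$ and $\Lambda^-$. Let $j$ be a conserved source with past compact support, and pair it with that identity, for an arbitrary $X$ of compact support. The supports intersect in compact sets, so we may integrate by parts:
\begin{equation}
\langle j,X\rangle=\langle j,E^-LX\rangle+\langle\cR^tj,\Lambda^-X\rangle=\langle L(E^-)^tj,X\rangle .
\end{equation}
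Hence $(E^-)^tj$ solves the equation. The operator $(E^-)^t$ is made from differential operators and the retarded Green's operator of $\cD^t$, so this solution is smooth and has the required support. Theorem C is proved.

One may wonder whether all this could have been read off from the principal symbol. Count $b$ and $\phi$ as first derivatives of $a$, as they are in the action (\ref{cdj}). For a covector $\xi\neq0$ the leading equations are
\begin{equation}\label{symb}
\xi\wedge b_i=0,\qquad \xi\wedge a_i=\phi_{ij}B_j+\Phi_{ij}b_j,\qquad
B_{(i}\wedge b_{j)}=(\cH''\phi)_{ij}\,\mu+h_{ij}\,\delta\mu .
\end{equation}
The first leaves nine components of $b$. The second requires $\xi\wedge\phi_{ij}B_j=0$, and then fixes $a$ up to a gauge transformation.

If $\xi$ is not null, no non-zero self-dual form is divisible by $\xi$, so $\phi=0$. The last equation imposes five independent conditions on $b$, and the four solutions are the diffeomorphisms $b_i=\xi\wedge\iota_vB_i$.

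If $\xi$ is null, there is one such form $n_jB_j$ up to scale, and $h_{ij}n_in_j=0$. So $\phi_{ij}$ is a multiple of $n_in_j$. The matrices $B_{(i}\wedge b_{j)}$ now fill out only the hyperplane annihilated by $n_in_j$, and this hyperplane contains $h$. There are thus five solutions with $\phi=0$, of which one is not gauge. A further solution, with $\phi\neq0$, exists if and only if
\begin{equation}
Q\equiv\frac{d^2}{d\tau^2}\,\cH(\Phi+\tau\,nn^T)\Big|_{\tau=0}=0 .
\end{equation}
So the characteristic set is exactly Urbantke's cone, but it carries two polarizations only where $Q=0$.

For the polynomial constraints of Krasnov and Mitsou $Q$ vanishes, since the minors of $\Phi+\tau nn^T$ are affine in $\tau$. In general it does not. Take $\mathcal L=\frac18\eta\,(\Tr\Omega^2+\alpha(\Tr\Omega)^2)$ with $\alpha\neq-1/3$, for which the constraint is $\Tr P^2=\frac{\alpha}{1+3\alpha}(\Tr P)^2$. Inversion maps the line $\Phi+\tau nn^T$ to a line through $P$ in the direction $n'n'^T$, where $n'=Pn$. Therefore
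\begin{equation}
Q\propto\frac{1+2\alpha}{1+3\alpha}\,(n'_in'_i)^2,\qquad\mbox{where}\qquad\Omega_{ij}n'_in'_j=0 .
\end{equation}
The equation for $\eta$ prevents $\Omega$ from being a multiple of the unit matrix. So a polarization is missing in a generic null direction, except at the Einstein value $\alpha=-1/2$.

When a double characteristic carries a single polarization, the lower order terms decide whether the equations can be solved. For instance, in flat space the pair $\Box v=\partial_x^2u$, $\Box u=v$ is well posed, while the pair $\Box v=\partial_x^2u$, $\Box u=\partial_xv$ has modes whose growth rate increases like the square root of the wave number. Eq.~(\ref{wave}) shows that every neighbour, on every real background, behaves like the first pair.

Nothing in the derivation of (\ref{sys}) used the signature. If all the fields are real and $h$ is definite, then $g$ is definite, and in harmonic coordinates and Coulomb gauge (\ref{sys}) is an analytic elliptic system. Smooth solutions of such systems are analytic (Morrey 1958), and so the same is true of all smooth Euclidean solutions of the neighbours.

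Some things have not been shown. A complex quadratic form is hyperbolic only if it is a multiple of a real Lorentzian one, so reality is necessary at the level of the symbol, but I have not proved ill-posedness around non-real solutions. Theorems A and B do not assert that real data evolve into real solutions, and the work of Krasnov and Mitsou indicates that they seldom do. Singular Legendre transformations are not covered. Neither are larger structure groups, for which the $B_i$ need not share a conformal structure and eq.~(\ref{cliff}) is not available. For SO(3), however, causality does not have to be imposed as a separate requirement, since it holds wherever the conformal structure is real.

\newpage
\noindent
{\bf REFERENCES}

\rf C. B\"ar (2015): Green-Hyperbolic Operators on Globally Hyperbolic Spacetimes, Commun. Math. Phys. {\bf 333} 1585.

\rf I. Bengtsson (1991): Self-Duality and the Metric in a Family of Neighbours of Einstein's Equations, J. Math. Phys. {\bf 32} 3158.

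\rf I. Bengtsson (1992): Clifford Algebra of Two-Forms, Conformal Structures, and Field Equations, arXiv:gr-qc/9210001.

\rf I. Bengtsson (2007): Note on Non-Metric Gravity, arXiv:gr-qc/0703114.

\rf I. Bengtsson and P. Peld\'an (1992): Another ``Cosmological'' Constant, Int. J. Mod. Phys. {\bf A7} 1287.

\rf R. Capovilla (1992): Generally Covariant Gauge Theories, Nucl. Phys. {\bf B373} 233.

\rf R. Capovilla, J. Dell and T. Jacobson (1989): General Relativity without the Metric, Phys. Rev. Lett. {\bf 63} 2325.

\rf R. Capovilla, J. Dell, T. Jacobson and L. Mason (1991): Self-dual 2-forms and Gravity, Class. Quant. Grav. {\bf 8} 41.

\rf Y. Choquet-Bruhat and R. Geroch (1969): Global Aspects of the Cauchy Problem in General Relativity, Commun. Math. Phys. {\bf 14} 329.

\rf J. Fine and C. Yao (2020): A Report on the Hypersymplectic Flow, arXiv:2001.11755.

\rf L. Freidel (2008): Modified Gravity without New Degrees of Freedom, arXiv:0812.3200.

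\rf H. Friedrich (1985): On the Hyperbolicity of Einstein's and Other Gauge Field Equations, Commun. Math. Phys. {\bf 100} 525.

\rf T.-P. Hack and A. Schenkel (2013): Linear Bosonic and Fermionic Quantum Gauge Theories on Curved Spacetimes, Gen. Rel. Grav. {\bf 45} 877.

\rf S. W. Hawking and G. F. R. Ellis (1973): The Large Scale Structure of Space-Time, Cambridge University Press.

\rf M. Iriondo, E. Leguizam\'on and O. Reula (1997): Einstein's Equations in Ashtekar's Variables Constitute a Symmetric Hyperbolic System, Phys. Rev. Lett. {\bf 79} 4732.

\rf K. Krasnov (2007): Non-Metric Gravity I: Field Equations, arXiv:gr-qc/0703002.

\rf K. Krasnov and E. Mitsou (2020): Deformations of GR, Geometrodynamics and Reality Conditions, arXiv:2012.05706.

\rf K. Krasnov and Y. Shtanov (2010): Cosmological Perturbations in a Family of Deformations of General Relativity, arXiv:1002.1210.

\rf J. Leray (1953): Hyperbolic Differential Equations, Institute for Advanced Study, Princeton.

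\rf C. B. Morrey (1958): On the Analyticity of the Solutions of Analytic Non-Linear Elliptic Systems of Partial Differential Equations. I, Amer. J. Math. {\bf 80} 198.

\rf R. Penrose (1960): A Spinor Approach to General Relativity, Ann. Phys. {\bf 10} 171.

\rf J. Sbierski (2016): On the Existence of a Maximal Cauchy Development for the Einstein Equations: a Dezornification, Ann. Henri Poincar\'e {\bf 17} 301.

\rf A. Shaw (2026): Hyperbolic Chiral Numerical Schemes for General Relativity, arXiv:2611.26325.

\rf H. Urbantke (1984): On Integrability Properties of SU(2) Yang-Mills Fields. I. Infinitesimal Part, J. Math. Phys. {\bf 25} 2321.

\rf R. M. Wald (1978): Construction of Solutions of Gravitational, Electromagnetic, or Other Perturbation Equations from Solutions of Decoupled Equations, Phys. Rev. Lett. {\bf 41} 203.

\end{document}
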